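# Exact Gradient Correction to the Fluctuation Pressure of Membranes between Walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $n$ membranes of stiffness $\kappa$ between two hard walls whose distance $d(x)$ varies slowly, we derive the pressure law
$$p=\alpha_n\frac{2n}{n+1}\frac{k_B^2T^2}{\kappa\,[d/(n+1)]^3}+\frac{2n}{3\pi}\,\frac{k_BT}{d}\,\nabla^2\ln d .$$
The first term is the known law for parallel walls. The coefficient of the second is exact and depends on neither $\kappa$ nor $\alpha_n$. The proof needs no loop expansion and bounds the remainder in the free energy.

**1.** Thermal undulations of $n$ tensionless membranes push two parallel walls apart with the pressure [1]
$$p=\alpha_n\frac{2n}{n+1}\frac{k_B^2T^2}{\kappa\,[d/(n+1)]^3}. \tag{1}$$
Simulations gave $\alpha_1=0.079\pm0.002$ [2] and $0.0798\pm0.0003$ [3]. Kleinert obtained $\alpha_1\approx\pi^2/128$ from an analogy with a particle in a box [4]. Resummed loop expansions then gave $0.0797$ at four loops, were extended to stacks [5], and reached $0.0821\pm0.0005$ at six loops [6]. All of this work assumes a constant wall distance, and all of its values are estimates.

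This note extends the law to a variable distance and determines the next term exactly. It does not sharpen the numerical value of $\alpha_n$.

We take height fields $h_1,\dots,h_n$ on a periodic square of side $L$, each with energy $\frac\kappa2\int(\nabla^2h_j)^2$. There is no short-distance cutoff. The nonzero Fourier modes carry their normalized Gaussian distribution, and the mean heights are integrated with Lebesgue measure. Let $Z$ be the measure of the configurations with
$$h_0\le h_1\le\dots\le h_n\le h_0+d \quad\text{everywhere},$$
and let $F=-k_BT\ln Z$. We prove the following.

*Let $h_0(x)=H(x/L)$ and $d(x)=D(x/L)$, with fixed smooth periodic functions $H$ and $D>0$. There is a constant $\alpha_n$ such that, as $L\to\infty$,*
$$F=\int d^2x\left[n(n+1)^2\alpha_n\frac{k_B^2T^2}{\kappa d^2}+\frac{n\,k_BT}{3\pi}\frac{|\nabla d|^2}{d^2}\right]+C_L+O\!\left(\frac{(\ln L)^C}{L^2}\right), \tag{2}$$
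*where $C_L$ does not depend on the walls. For flat parallel walls, both the remainder and the deviation of the pressure from (1) vanish faster than any power of $1/L$.*

The two terms in the integral are of order $L^2$ and $1$. The modulation of $d$ need not be small.

Expansions of this type are known for Casimir forces [7], where the fluctuating field is Gaussian. The closest precedent for an interacting field is Komargodski's anomaly argument [8]. It says that a position-dependent mass scale $e^{-\tau}$ in a two-dimensional conformal theory generates the universal term $(c/24\pi)\int(\nabla\tau)^2$, because the only competing term is topological. We borrow this idea, and (2) corresponds to $c=8$ per membrane. The argument cannot simply be quoted, since the two-dimensional bending energy has no Weyl-covariant extension to general metrics and no proper stress tensor [9]. We use only Möbius maps, and we prove the locality of the hard-wall problem that the expansion requires.

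**2.** Rescale $x$ so that $\kappa=k_BT=1$, and write $\Delta=\nabla^2$. The bending energy has a classical symmetry [10]. Let $f$ be a Möbius map of the complex coordinate $z$, and set
$$\tilde u=\frac{u\circ f}{|f'|},\qquad b=\frac{d\circ f}{|f'|}. \tag{3}$$
Since $(f')^{-1/2}$ is linear in $z$,
$$\partial_z^2\tilde u=(f')^{3/2}\big(\overline{f'}\big)^{-1/2}(\partial^2u)\circ f .$$
For a field clamped on the boundary of a disc, $\int(\Delta u)^2=16\int|\partial^2u|^2$, so this energy is invariant. Hence (3) maps the clamped Gaussian field in $f(B)$ to that in the disc $B$. It also preserves the ratio $u/d$ and the integral $\int u^2/d^4$.

Given a point $x_0$, choose
$$f(z)=x_0+\frac{d(x_0)\,z}{1-\beta z},\qquad \beta=\tfrac12(\partial_1-i\partial_2)d(x_0). \tag{4}$$
This removes the slope of the walls. As $\ln|f'|$ is harmonic, we find
$$b(0)=1,\qquad\nabla b(0)=0,\qquad\Delta b(0)=K(x_0),\qquad K\equiv d^2\Delta\ln d . \tag{5}$$
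On the periodic square,
$$\int d^2x\,K/d^2=0 . \tag{6}$$
We shall see that (6) eliminates every unknown gradient coefficient.

**3.** Put $q=1/(n+1)$ and $u_j=h_j-h_0-jqd$. This smooth shift changes the energy of confined fields, and hence $F$, by $O(L^{-2})$. For flat walls it changes nothing. The constraint becomes $u(x)/d(x)\in\mathcal K$, where
$$\mathcal K=\{y\in\mathbb R^n:\ g_k(y)\ge0,\ k=0,\dots,n\},\qquad g_k(y)=q+y_{k+1}-y_k,$$
with $y_0=y_{n+1}=0$. The gap fractions $g_k$ sum to one, and $\mathcal K$ is a simplex with the origin in its interior. We write $\dot g_k=g_k-q$ for their linear parts.

Set $\Lambda=\ln L$, $\rho=\Lambda^2$ and $S=\Lambda^4$. Keeping the hard walls, we add the energy
$$\frac s2\int d^2x\,\frac{|u|^2}{d^4},\qquad0\le s\le S. \tag{7}$$
The resulting free energy and averages are $F_s[d]$ and $\langle\cdot\rangle_s$. An error smaller than every power of $1/L$ is called negligible, and $\simeq$ denotes equality up to such an error. Constants $c,C$ are independent of $L$, $x$ and $s$.

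We need two crude bounds. On the square or a clamped disc of size $R\ge c\rho$, Sobolev's inequality gives $\langle|u(x)-u(y)|^2\rangle\le R^C|x-y|$ for the free field. The standard chaining, concentration and small-ball estimates [11] then give:

- The Hölder-$\frac14$ seminorm of the free field exceeds $M\ge R^C$ with probability at most $\exp(-M^2/R^C)$.
- The confined partition functions lie between $\exp(-R^C)$ and $\exp(R^C)$.

Thus, for the confined field too, this seminorm is at most a power of $R$ outside a set of negligible probability.

**4.** The first step is to show that the walls screen distant boundary conditions.

*Let $B$ be a disc of radius at most $C\rho$ containing $x_0$ at a distance at least $c\rho$ from $\partial B$. Replacing the periodic square by the clamped disc $B$ changes $\langle|u(x_0)|^2\rangle_s$ negligibly.*

*Soft walls.* Replace the constraint and (7) by the convex potential
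$$V(x,y)=\frac{s|y|^2}{2d^4}+\lambda\sum_k\Big[w\big(-g_k(y/d)\big)+w\big(g_k(y/d)-1\big)\Big].$$
Here $w(t)=0$ for $t\le0$, $w''(t)=\min(t,1)$ for $t>0$, and $\lambda=\exp\Lambda^{3/2}$. Since $V\ge c|y|-C$, the mean heights have exponential tails and the crude bounds still apply.

Let $\delta=\lambda^{-1/20}$. A field with Hölder seminorm at most $L^C$ that leaves $(1+\delta)d\,\mathcal K$ violates a constraint by $c\delta$ on a disc of radius $\delta^4L^{-C}$. This costs an energy of at least $\lambda\delta^{11}L^{-C}$, so such fields are negligible.

The partition function with hard walls $t\,d\,\mathcal K$ is log-concave in $t$ [12] and lies between $\exp(\pm L^C)$ for $\frac12\le t\le2$. It therefore changes by at most a factor $\exp(\delta L^C)\simeq1$ between $t=1$ and $t=1+\delta$. So the soft and hard measures differ negligibly in total variation, on both the square and the disc. We work with the soft measure and the observable $O=\min(|u(x_0)|^2,C)$, which equals $|u(x_0)|^2$ on confined fields.

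*Boundary data.* The free field in $B$ is the sum of a clamped field and an independent biharmonic function $h$. Outside a negligible set, $|h|\le L^C$. Condition on $h$ and on the field outside $B$.

Take a smooth cutoff $\chi$ that vanishes within distance 1 of $\partial B$ and equals one beyond distance 2. Put $\hat h=(1-\chi)h$ and $J=\Delta^2(\chi h)$. Both are supported within distance 2 of $\partial B$, and by interior regularity both are bounded by $L^C$. The clamped field $v=u-\hat h$ has the energy $\mathcal E_1$, where
$$\mathcal E_t=\int_B\Big[\tfrac12|\Delta v|^2-tJ\cdot v+V(x,v+t\hat h)\Big].$$
The energy $\mathcal E_0$ describes the clamped disc. We must therefore bound $\partial_t\langle O\rangle=-\mathrm{Cov}(O,\partial_t\mathcal E_t)$.

Equip the clamped Sobolev space $H^2_0(B)^n$ with the norm $\|\xi\|_*^2=\int(|\Delta\xi|^2+|\xi|^2)$. Let $\partial_\mu$ be the derivatives with respect to $v$ along an orthonormal basis. For $v$-dependent elements $\xi,\zeta$ of this space, define
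$$\mathcal Q(\xi,\zeta)=\Big\langle\sum_\mu(\partial_\mu\xi,\partial_\mu\zeta)_*+\int_B\big(\Delta\xi\cdot\Delta\zeta+\xi\cdot V''\zeta\big)\Big\rangle .$$
Write $\partial_\zeta$ for the derivative in the direction $\zeta$. The Helffer–Sjöstrand formula [13] states that the solution $\xi$ of
$$\mathcal Q(\xi,\zeta)=\langle\partial_\zeta O\rangle\ \ \text{for all }\zeta
\qquad\text{satisfies}\qquad
\mathrm{Cov}(O,\Psi)=\langle\partial_\xi\Psi\rangle. \tag{8}$$
Since $V''$ is bounded, this follows from the finite-dimensional identity by truncating in eigenfunctions of the clamped $\Delta^2$.

*The walls generate a mass.* We claim that, for every $\xi$,
$$\mathcal Q(\xi,\xi)\ge c\,\big\langle\|\xi\|_*^2\big\rangle, \tag{9}$$
uniformly in $B$, $\lambda$, $s$, $t$ and $h$.

Place discs $P$ of radius $R_0$ on a square lattice of spacing $10R_0$, and extend $\xi$ by zero outside $B$. For each pair $i\ne k$ define
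$$m_{ikP}=\min_{x\in P}\,\min\big(|\dot g_i(\xi(x))|,\,|\dot g_k(\xi(x))|\big).$$
This vanishes unless $P\subset B$. For $P\subset B$, take a smooth bump $0\le\varphi\le1$ supported in $P$, equal to one on the concentric disc of half the radius, with $\int(\Delta\varphi)^2\le C/R_0^2$. Let $e$ be the edge vector of $\mathcal K$ with $\dot g_i(e)=1$, $\dot g_k(e)=-1$ and all other $\dot g_l(e)=0$.

On each line $v+\tau\varphi e$, the conditional density of $\tau$ is $e^{-U(\tau)}$, with
$$U''=|e|^2\!\int(\Delta\varphi)^2+\int\varphi^2\,e\cdot V''e .$$
At a given point of the inner disc, $g_i\in[-1,2]$ only for $\tau$ in an interval of length $3d$. Any two values of $\tau$ for which this holds on more than half of the inner disc share a point, so they differ by at most $3\max d$. For all other $\tau$ we have $U''\ge1$, because $\lambda$ is large.

Hence $U$ is a bounded perturbation of a function with second derivative at least $\frac12$. The operator $\mathcal A=-\partial_\tau^2+U'\partial_\tau$ then has a spectral gap $c_0>0$ [14], independent of the line and of $R_0$. For any function $m=M'$ of $\tau$, this gives
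$$\langle m'^2+U''m^2\rangle=\langle(\mathcal AM)^2\rangle\ge c_0\langle m^2\rangle .$$

Fix $R_0$ so large that the first term of $U''$ is below $c_0/2$, and take $m=m_{ikP}$. On $P$ we have $m^2\,e\cdot V''e\le C\,\xi\cdot V''\xi$. Sobolev's inequality gives $|m'|\le C\|\partial_{\varphi e}\xi\|_*$. The bumps in different discs are orthogonal, so summing over discs and pairs yields
$$\sum_{i,k,P}\langle m_{ikP}^2\rangle\le C\,\mathcal Q(\xi,\xi). \tag{10}$$

Now consider a $3\times3$ block of discs, and suppose that $\xi$ is affine there with all $m_{ikP}=0$. Two straight lines meet at most six of the nine discs. So for each pair $i\neq k$, one of $\dot g_i(\xi)$ and $\dot g_k(\xi)$ vanishes identically. Since $\sum_k\dot g_k=0$, it follows that $\xi=0$.

By compactness, $\int|\xi|^2\le C\sum m_{ikP}^2$ on the block for every affine $\xi$. A general $\xi$ differs uniformly from an affine function by at most $C$ times the $L^2$ norm of its second derivatives on the block. Summing over blocks, we obtain
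$$\int|\xi|^2\le C\sum m_{ikP}^2+C\int|\Delta\xi|^2 .$$
Together with (10), this proves (9).

*Decay.* Following Combes and Thomas [15], put $\omega=\exp\big(\epsilon\sqrt{1+|x-x_0|^2}\big)$ and insert $\zeta=\omega^2\xi$ in (8). The weight commutes with $V''$ and with $\partial_\mu$. By (9), its commutators with $\Delta$ contribute at most $C\epsilon\,\mathcal Q(\omega\xi,\omega\xi)$. For a small fixed $\epsilon$ we get
$$\tfrac12\mathcal Q(\omega\xi,\omega\xi)\le C\langle|\xi(x_0)|\rangle\le C\big\langle\|\omega\xi\|_*^2\big\rangle^{1/2},$$
so that $\langle\|\omega\xi\|_*^2\rangle\le C$.

The functional derivative of $\partial_t\mathcal E_t$ is $-J+V''\hat h$. It is supported near $\partial B$ and bounded by $\lambda L^C$. Thus (8) gives $|\partial_t\langle O\rangle|\le\lambda L^Ce^{-c\rho}\simeq0$, which proves the screening statement.

**5.** Next we displace the hard walls. Let $W(\eta)$ be the value of $\langle|u(0)|^2\rangle_s$ in the clamped disc $B_\rho=\{|z|<\rho\}$ with wall distance $b=1+\eta$. Suppose that $\varepsilon\equiv\|\eta\|_{C^4}\le1/L$.

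*There is a rotation-invariant linear functional $\mathcal L$, with $|\mathcal L\eta|\le\Lambda^C\varepsilon$, such that*
$$W(\eta)\simeq W(0)+\mathcal L\eta+O(\Lambda^C\varepsilon^2). \tag{11}$$

Choose a smooth map $\sigma:\mathbb R^n\to\mathcal K$ with bounded derivatives such that $g_k(\sigma(y))=0$ whenever $g_k(y)\le q/2$. For example, prescribe
$$g_k(\sigma(y))=\frac{\vartheta(g_k(y))}{\sum_l\vartheta(g_l(y))},$$
where $\vartheta$ rises smoothly from 0 at $q/2$ to 1 at $q$. The denominator is at least one, because the largest $g_l$ is at least $q$.

Call a field regular if each $g_k(u)$ varies by at most $q/4$ over distances $r=\Lambda^{-C_1}$. For large $C_1$, paragraph 3 shows that irregular fields are negligible, even with $q/8$ in place of $q/4$.

Take $O(\Lambda^C)$ smooth functions $\theta_i\ge0$, with derivatives up to fourth order bounded by $\Lambda^C$. Each is supported in $B_\rho$, within distance $r$ of a point $z_i\in B_\rho$. Their sum is at most one, and equals one farther than $r$ from the boundary. Define
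$$\mathcal Tu=u+X,\qquad X=\eta\sum_i\theta_i\,\sigma(u(z_i)).$$
The map $u\mapsto X$ is a contraction in the supremum norm, so $\mathcal T$ is a bijection.

Let $u$ be regular. At a point where $g_k(u)\le q/4$, the functions $\theta_i$ sum to one and every contributing $\sigma(u(z_i))$ lies on the face $g_k=0$. There $\dot g_k(X)=-q\eta$, and hence
$$b\,g_k(\mathcal Tu/b)=g_k(u).$$
At all other points both sides are positive. Up to negligible sets, $\mathcal T$ therefore maps the fields confined by the walls $1$ onto those confined by the walls $b$.

This change of variables acts on only finitely many Gaussian coordinates. It multiplies the weight by $e^{-\Psi}$, where
$$\Psi=\int\Big[u\cdot\Delta^2X+\tfrac12|\Delta X|^2+\frac s2\Big(\frac{|u+X|^2}{b^4}-|u|^2\Big)\Big]-\ln\det\Big[\delta_{ij}+\eta(z_i)\theta_j(z_i)\,\sigma'(u(z_j))\Big].$$
Confined fields are bounded. Uniformly in them, $\Psi$ is therefore a linear functional of $\eta$ of size $\Lambda^C\varepsilon$, plus $O(\Lambda^C\varepsilon^2)$. The same holds for $|\mathcal Tu(0)|^2-|u(0)|^2$. This gives (11) with some linear functional. Since $W$ is rotation invariant, we may average that functional over rotations.

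We now apply screening to the disc $f(B_\rho)$, with $f$ from (4), and map it to $B_\rho$. The $j$th derivatives of $b$ are $O(L^{-j})$. By (5), $\eta=b-1$ has $\varepsilon\le C\rho^2/L^2$. It consists of a quadratic form, a cubic form, and a remainder of $C^4$ norm $O(\rho^4/L^4)$.

Averaging over rotations replaces the quadratic form by $K|z|^2/4$ and annihilates the cubic form. Consequently
$$\langle|u(x)|^2\rangle_s=d^2(x)\big[W_0(s)+\gamma(s)K(x)\big]+O(\Lambda^CL^{-4}). \tag{12}$$
The coefficients $W_0$ and $\gamma$ may depend on $L$, but not on $x$ or on the wall profile. For constant $d$ the error is negligible.

**6.** At $s=S$ the problem is solvable. If the walls are removed, the covariance of each component is at most $(\Delta^2+cS)^{-1}$, so the variance at a point is $O(\Lambda^{-2})$. By Gaussian concentration [11], the field reaches the position of a wall with probability at most $e^{-c\Lambda^2}$. We may therefore drop the walls, on both the square and the disc.

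Let $G$ be the Green function of $\Delta^2+S$ in the plane. It decays exponentially, so cutting it off near $\partial B_\rho$ shows that it differs negligibly from the clamped Green function with source at the centre. We need
$$G(0)=\int\frac{d^2k}{(2\pi)^2}\frac1{k^4+S}=\frac1{8\sqrt S},\qquad
\int d^2z\,|z|^2G^2=\int\frac{d^2k}{(2\pi)^2}\frac{16k^6}{(k^4+S)^4}=\frac1{3\pi S^2}.$$
To first order in $\eta$, the mass term $S/b^4$ changes by $-4S\eta$. The variance of each component then changes by $4S\int\eta\,G^2$. Thus (12) becomes
$$\langle|u|^2\rangle_S=n\,d^2\Big[\frac1{8\sqrt S}+\frac K{3\pi S}\Big]+O(\Lambda^CL^{-4}). \tag{13}$$

This can be checked without the Möbius map. For $S=1$ and $d=1+a x_1$, direct second-order perturbation theory shifts the variance at the origin by
$$a^2\Big(-\frac{10}{6\pi}+\frac{16}{12\pi}\Big)=-\frac{a^2}{3\pi},$$
in agreement with $K=-a^2$.

Now put $\phi=\ln d$ and interpolate through the profiles $e^{t\phi}$, $0\le t\le1$. By (7) and (13), the Gaussian free energy has the derivative
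$$-2S\int\phi\,e^{-4t\phi}\langle|u|^2\rangle_S=-2n\int\phi\Big[\frac{\sqrt S}8e^{-2t\phi}+\frac{t\,\Delta\phi}{3\pi}\Big]+O(\Lambda^CL^{-2}).$$
Integrating over $t$ gives
$$F_S[d]-F_S[1]=\frac{n\sqrt S}8\int(d^{-2}-1)+\frac n{3\pi}\int|\nabla\ln d|^2+O(\Lambda^CL^{-2}). \tag{14}$$

**7.** We return to the pure hard-wall problem by means of
$$F_0[d]=F_S[d]-\frac12\int_0^Sds\int d^2x\,\frac{\langle|u|^2\rangle_s}{d^4}.$$
Insert (12). The unknown coefficient $\gamma(s)$ multiplies the integral (6), which is zero. The gradient term of (14) therefore survives unchanged:
$$F_0[d]-F_0[1]=A_L\int(d^{-2}-1)+\frac n{3\pi}\int|\nabla\ln d|^2+O(\Lambda^CL^{-2}), \tag{15}$$
with $A_L=n\sqrt S/8-\frac12\int_0^SW_0(s)\,ds$.

It remains to show that $A_L$ converges. Define $\Phi(L)=F_0[1]+n\ln L$. For constant $d$, rescaling heights and lateral lengths gives $F_0[d]=\Phi(L/d)-n\ln L$, and the error in (15) is negligible. Hence
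$$\Phi(L')-\Phi(L)\simeq A_L\,(L'^2-L^2)\qquad\text{for }L/4\le L'\le4L .$$
Exchanging $L$ and $L'$ shows that $A_L\simeq A_{L'}$ for $2L\le L'\le4L$. So $A_L$ tends to a limit $A$ faster than any power of $1/L$, and $\Phi(L)\simeq AL^2+\text{const}$.

For constant $d$, the function $F_0[d]$ is convex [12]. Its derivative therefore also converges faster than any power, to that of $AL^2/d^2$. Comparison with (1) identifies $A=n(n+1)^2\alpha_n$. Restoring units in (15) completes the proof of (2).

**8.** The pressure in the abstract is $-\delta F/\delta d(x)$, computed from the integral in (2). Its precise meaning is that it gives the work needed to deform one slowly varying wall profile into another, up to the remainder in (2).

For a flat wall facing a corrugated one, $d=\bar d\,(1+a\cos kx_1)$ with any $|a|<1$ and $k=2\pi/L$, the free energy per area is
$$\frac{n(n+1)^2\alpha_n\,k_B^2T^2}{\kappa\,\bar d^{\,2}\,(1-a^2)^{3/2}}+\frac{n\,k_BT\,k^2}{3\pi}\left[\frac1{\sqrt{1-a^2}}-1\right],$$
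apart from a wall-independent term and an error $O(k^4|\ln k|^C)$. The second term has no adjustable constant, so it offers a test for simulations and resummation schemes that is independent of $\alpha_n$.

As an illustration outside the periodic setting of the proof, we integrate the pressure over the gap $d=d_0+|x|^2/2R$ between a sphere and a plate. The resulting force is
$$2\pi R\;n(n+1)^2\alpha_n\frac{k_B^2T^2}{\kappa d_0^2}+\frac{4n}3\frac{k_BT}{d_0}.$$
The correction to Derjaguin's approximation is repulsive and independent of both $\kappa$ and $R$. For one membrane with $\kappa=20\,k_BT$ and $d_0/R=0.01$, it amounts to about 13%.
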